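\documentclass{article}

\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Mf}{\mathfrak{M}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Weak Risk Aversion in Rank-Dependent Utility Theory:\\
A Dual Characterization and Its Irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the problem of characterizing the rank-dependent preferences under which every prospect is at most as good as its mean. A separation argument gives a necessary and sufficient condition, which involves one auxiliary function. We prove that this function cannot be eliminated. No first-order condition on the utility and weighting functions is equivalent to weak risk aversion, no bound on the number of outcomes is sufficient for testing it, and deciding it is coNP-complete. For weighting functions with at most one inflection point, we obtain an explicit characterization valid for every utility function.

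\emph{AMS}: Primary: 91B16; Secondary: 46N10, 03C64, 68Q17.
\end{abstract}

\section{Introduction}

A decision maker is \emph{weakly risk-averse} if she is always willing to exchange a prospect for its expected value. In the expected utility theory, this means that the utility function is concave. In the dual theory of Yaari \cite{Yaari}, it means that the weighting function lies on one side of the diagonal. The rank-dependent theory of Quiggin \cite{Quiggin} uses both functions, and one may compensate for the other. In that theory, stronger forms of risk aversion have simple descriptions \cite{CKS,CCM04,CCM05}. The characterization of weak risk aversion has remained open since the work of Chateauneuf and Cohen \cite{CC}. The best results known to us, due to Cohen and Meilijson \cite{CM}, are a necessary condition and a different sufficient condition.

Dentcheva and Ruszczy\'nski \cite{DR} obtained the expected utility and dual utility theories from a single scheme: embed the prospects in a vector space, express the preferences by a convex cone, separate the cone from the origin, and represent the separating functional as an integral. Quiggin's functional is linear neither in distributions nor in quantile functions. We show that the scheme still applies, once a prospect is identified with a path through the set of two-outcome prospects.

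Our answer to the problem has a positive and a negative part. Weak risk aversion is equivalent to the existence of a function that satisfies one explicit family of inequalities (Theorem \ref{t:potential}). For the usual shapes of the weighting function, the auxiliary function can be removed (Theorem \ref{t:shape}). In general it cannot, and this is our main result: \emph{a characterization of the kind known for the stronger forms of risk aversion does not exist} (Theorem \ref{t:logic}). This statement relies on no complexity assumption. We also prove that prospects with arbitrarily many outcomes have to be tested (Theorem \ref{t:outcomes}) and that the property is coNP-complete (Theorem \ref{t:conp}).

In \S\ref{s:prelim}, we state the problem and recall what is known. The characterizations are derived in \S\ref{s:dual}. In \S\ref{s:construction}, we construct preferences that can violate risk aversion only near a prescribed finite set of prospects. The impossibility theorems follow in \S\ref{s:limits}.

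\section{Risk Aversion of Rank-Dependent Preferences}
\label{s:prelim}

Let $I$ be a nondegenerate compact interval. The \emph{prospect space} $\Q$ consists of all nondecreasing, left-continuous functions $\varPhi:(0,1]\to I$, that is, of the quantile functions of distributions on $I$. A \emph{utility function} is a continuous, strictly increasing function $u:I\to\R$. A \emph{weighting function} is a continuous, nondecreasing function $w:[0,1]\to[0,1]$ with $w(0)=0$ and $w(1)=1$. We write
\[
U(\varPhi)=\int_0^1 u(\varPhi(p))\,dw(p),\qquad
E(\varPhi)=\int_0^1\varPhi(p)\,dp,\qquad
R(\varPhi)=u(E(\varPhi))-U(\varPhi).
\]
As in \cite{DR}, the function $w$ acts on cumulative probabilities. Many authors use $1-w(1-p)$ instead, which interchanges convexity and concavity.

\begin{definition}
The pair $(u,w)$ is \emph{weakly risk-averse} if $R(\varPhi)\ge0$ for all $\varPhi\in\Q$. It is \emph{$k$-averse} if $R(\varPhi)\ge0$ for all $\varPhi\in\Q$ with at most $k$ values.
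\end{definition}

A \emph{simple} prospect equals $x_j$ on $(P_j,P_{j+1}]$, where $x_0\le\dots\le x_k$ and $0=P_0\le\dots\le P_{k+1}=1$. For such a prospect,
\begin{equation}
\label{simple}
U(\varPhi)=\sum_{j=0}^k\big[w(P_{j+1})-w(P_j)\big]u(x_j)
=u(x_k)-\sum_{j=1}^k w(P_j)\big[u(x_j)-u(x_{j-1})\big].
\end{equation}
Simple prospects are uniformly dense in $\Q$, so weak risk aversion is equivalent to $k$-aversion for all $k$. The functional $R$ is linear in $u$, and it is affine and nondecreasing in $w$. By \eqref{simple}, the pair $(u,w)$ is $2$-averse if and only if
\begin{equation}
\label{binary}
w(p)\ge W_u(p):=\sup_{y<x}\frac{u(x)-u\big(py+(1-p)x\big)}{u(x)-u(y)},\qquad p\in[0,1].
\end{equation}

\begin{remark}
\label{r:history}
Aversion to all mean-preserving spreads corresponds to concavity of both $u$ and $w$ \cite{CKS}. Monotone risk aversion corresponds to an inequality between an index of $u$ and an index of $w$ \cite{CCM05}. In \cite{CC}, conditions for weak risk aversion are given which show that $u$ need not be concave. It is proved in \cite{CM} that \eqref{binary} is sufficient when $w$ is concave and, more generally, when a concave weighting function lies between $W_u$ and $w$. The same paper shows that \eqref{binary} is not sufficient in general, by an example from the gambling theory of \cite{DS}.
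\end{remark}

We use the separation principle in the form chosen in \cite{DR}; see also \cite{Klee}. A point $y$ of a convex set $C$ in a vector space $\Y$ belongs to $\core(C)$ if, for every $d\in\Y$, we have $y+td\in C$ for some $t>0$.

\begin{theorem}
\label{t:sep}
Suppose $C\subset\Y$ is convex, $\core(C)\ne\emptyset$, and $0\notin\core(C)$. Then some linear functional on $\Y$ is positive on $\core(C)$.
\end{theorem}

\section{Dual Characterization}
\label{s:dual}

\subsection{The Space of Binary Prospects}

Consider the set
\[
\B=\{(x,z,q):\ x,z\in I,\ x\le z,\ 0\le q<1\}.
\]
Its element $(x,z,q)$ stands for the prospect that gives $x$ with probability $q$, and $z$ otherwise. For $b=(x,z,q)$ and $b'=(x',z',q')$ in $\B$, we call $(b,b')$ a \emph{split} if
\begin{equation}
\label{split}
x\le x',\qquad q\le q',\qquad (1-q)z=(q'-q)x'+(1-q')z'.
\end{equation}
A split replaces the better outcome $z$ by two outcomes $x'$ and $z'$ with the same conditional mean. Its \emph{gain} is
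\[
G(b,b')=\big[w(q')-w(q)\big]u(x')+\big[1-w(q')\big]u(z')-\big[1-w(q)\big]u(z).
\]
A \emph{chain} is a sequence $b_j=(x_j,z_j,q_j)$, $j=0,\dots,k$, in which $q_0=0$ and every pair $(b_{j-1},b_j)$ is a split.

\begin{lemma}
\label{l:chain}
The pair $(u,w)$ is weakly risk-averse if and only if the total gain of every chain is nonpositive.
\end{lemma}
\begin{proof}
Given a chain, set $\varPhi=x_j$ on $(q_{j-1},q_j]$ for $j=1,\dots,k$, and $\varPhi=z_k$ on $(q_k,1]$. Then $\varPhi\in\Q$. Adding the equations in \eqref{split}, we get $E(\varPhi)=z_0$. Adding the gains, we get $U(\varPhi)-u(z_0)=-R(\varPhi)$. Every simple prospect arises in this way: take $x_0=\min I$, and let $z_j$ be the average of $\varPhi$ over $(q_j,1]$.
\end{proof}

\subsection{Separation. Potential Functions}

\begin{theorem}
\label{t:potential}
The pair $(u,w)$ is weakly risk-averse if and only if a function $V:\B\to[0,\infty)$ exists, such that $V(x,z,0)=0$ for all $x\le z$, and
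\begin{equation}
\label{potential}
G(b,b')\le V(b)-V(b')\quad\text{for every split }(b,b').
\end{equation}
\end{theorem}
\begin{proof}
If $V$ exists, the total gain of a chain is at most $V(b_0)-V(b_k)\le0$, and Lemma \ref{l:chain} applies.

Suppose now that the pair is weakly risk-averse. We form a directed graph on $\B\cup\{o\}$, where $o$ is an extra vertex. Its arcs are the splits, the pairs $(o,b)$ with $b=(x,z,0)$, and the pairs $(b,o)$ with $b\in\B$. Arcs of the last two kinds have gain zero. The graph is strongly connected, because $(x,z,q)$ is reached by a split from $(x,qx+(1-q)z,0)$.

Every simple cycle has nonpositive gain. For a cycle through $o$, this is Lemma \ref{l:chain}. Along any other cycle, $q$ is constant, and hence so is $z$, and all gains vanish.

Let $\M_0$ be the space of finitely supported signed measures on $\B\cup\{o\}$ with total mass zero. For an arc $e=(b,b')$, let $\partial e\in\M_0$ be the unit mass at $b$ minus the unit mass at $b'$. In $\Y=\M_0\times\R$, define the convex cone
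\[
C=\Big\{\Big(\sum_e\lambda_e\,\partial e,\ s\Big):\ \lambda\ge0\text{ has finite support},\ s<\sum_e\lambda_eG(e)\Big\}.
\]
If $\sum_e\lambda_e\partial e=0$, then $\lambda$ is a circulation, and thus a nonnegative combination of simple cycles. Therefore $(0,0)\notin C$. By strong connectivity, every $\mu\in\M_0$ has the form $\sum_e\lambda_e\partial e$ with $\lambda\ge0$. It follows that $(t\mu,-1+ts)\in C$ for any $s\in\R$ and all small $t>0$. Hence $(0,-1)\in\core(C)$.

Theorem \ref{t:sep} provides a linear functional $\ell$ that is positive on $\core(C)$. Since $y+t(0,-1)\in\core(C)$ for $y\in C$ and $t>0$, it is nonnegative on $C$. We normalize it by $\ell(0,-1)=1$. Then
\[
\ell(\mu,s)=\int V\,d\mu-s,\qquad\text{where}\quad V(b)=\ell\big(\partial(b,o),0\big),\quad V(o)=0.
\]
As $(\partial e,s)\in C$ for all $s<G(e)$, inequality \eqref{potential} holds on every arc. The arcs $(b,o)$ give $V\ge0$, and the arcs $(o,b)$ give $V(x,z,0)\le0$.
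\end{proof}

\begin{remark}
The passage from inequalities on cycles to a potential is classical; see \cite[\S24]{Rockafellar} and \cite{Rochet}. The function $V$ is also akin to the excessive functions of \cite{DS}.
\end{remark}

\begin{remark}
The theorem covers the comparison of two rank-dependent decision makers as well, which is the form of the question studied in \cite{CM}. Suppose $w_2$ is strictly increasing. Substituting $u_2\circ\varPhi\circ w_2^{-1}$ for $\varPhi$, we see that the certainty equivalents of $(u_1,w_1)$ never exceed those of $(u_2,w_2)$ if and only if $(u_1\circ u_2^{-1},w_1\circ w_2^{-1})$ is weakly risk-averse.
\end{remark}

\subsection{Explicit Conditions}

The mean is linear both in the quantile function and in the distribution function. We can therefore apply the standard extreme point argument in each of these two spaces.

\begin{lemma}
\label{l:vertex}
Suppose a simple prospect, given by $(x_j)$ and $(P_j)$, satisfies $R<0$.
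\begin{enumerate}
\item Let $u$ be convex between consecutive points of a finite set $K$ containing the endpoints of $I$. Then we can change $(x_j)$, keeping $(P_j)$ and the inequality $R<0$, so that the $x_j$ take at most one value outside $K$.
\item Let $w$ be concave between consecutive points of a finite set $L$ containing $0$ and $1$. Then we can change $(P_j)$, keeping $(x_j)$ and the inequality $R<0$, so that the $P_j$ take at most one value outside $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), confine each $x_j$ to a closed interval between consecutive points of $K$ that contains it. The nondecreasing vectors that obey these bounds and have the given mean form a polytope. By \eqref{simple}, $U$ is convex on this polytope, so it attains its maximum at a vertex. If the coordinates of a vector take two values outside $K$, the two corresponding groups of coordinates can be moved slightly and independently. Some nonzero move and its opposite preserve the mean, so the vector is not a vertex. Part (ii) follows in the same way from the second expression in \eqref{simple}.
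\end{proof}

With $L=\{0,1\}$, we recover the result of \cite{CM} that \eqref{binary} is sufficient for concave $w$. The next theorem extends it to a class containing all S-shaped and all inverse S-shaped weighting functions.

\begin{theorem}
\label{t:shape}
Suppose $w$ is convex on $[0,a]$, concave on $[a,b]$, and convex on $[b,1]$, where $0\le a\le b\le1$. Then, for every utility function $u$, the pair $(u,w)$ is weakly risk-averse if and only if \eqref{binary} holds.
\end{theorem}
\begin{proof}
Assume \eqref{binary} and write $W=W_u$. First, $W(p)\ge p$ for $p\in(0,1)$. Otherwise $u(py+(1-p)x)\ge pu(y)+(1-p)u(x)$ for all $y<x$, and the continuous function $u$ is concave. It then has a positive derivative at some point. The quotient in \eqref{binary} tends to $p$ there, which is a contradiction.

Applying the definition of $W$ to two nested intervals with a common endpoint, we obtain
\[
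W(pq)\le W(p)W(q),\qquad 1-W\big(1-(1-p)(1-q)\big)\ge\big(1-W(p)\big)\big(1-W(q)\big).
\]
If $a>0$, the right derivative $\beta_0$ of $w$ at $0$ is finite and at least $1$. Iterating the second inequality gives, for $p\in(0,1)$,
\[
1-W(p)\ge\lim_{n\to\infty}\Big[1-w\big(1-(1-p)^{1/n}\big)\Big]^n=(1-p)^{\beta_0}\ge1-\beta_0p.
\]
If $b<1$, the left derivative $\beta_1$ of $w$ at $1$ lies in $[0,1]$, and the first inequality gives
\[
W(p)\le\lim_{n\to\infty}w\big(p^{1/n}\big)^n=p^{\beta_1}\le1-\beta_1(1-p).
\]
Let $\ell(p)$ be the minimum of $1$, of $\beta_0p$ if $a>0$, and of $1-\beta_1(1-p)$ if $b<1$. Then $\tilde w=\min(w,\ell)$ is a weighting function, and $W\le\tilde w\le w$.

The function $\tilde w$ is concave on $[a,b]$. By convexity of $w$, it equals the concave function $\ell$ on $[0,a]$ if $a>0$, and on $[b,1]$ if $b<1$. Since $\tilde w\le\ell$ everywhere, its slope does not increase at $a$ or at $b$. Thus $\tilde w$ is concave. By Lemma \ref{l:vertex}(ii), the pair $(u,\tilde w)$ is weakly risk-averse, and therefore so is $(u,w)$.
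\end{proof}

\section{Preferences with Prescribed Critical Prospects}
\label{s:construction}

From now on $I=[0,6]$; this is only a choice of scale. We start with a utility function for which a single binary prospect is critical. We then insert many outcomes of small probability between its two outcomes, and control their positions by supporting lines.

\subsection{The Reference Utility Function}

Let $v(0)=0$, and let $v$ have slopes $1$, $2$, $4$ on $[0,2]$, $[2,4]$, $[4,6]$, respectively. For $\eta\in(0,1/4)$, define a continuous function $\bar u$ by $\bar u(0)=0$ and
\[
\bar u'=
\begin{cases}
5/2&\text{on }(0,\eta),\\
4&\text{on }(3-\eta/2,\,3+\eta/2),\\
8&\text{on }(6-2\eta,\,6),\\
v'&\text{elsewhere.}
\end{cases}
\]
We set $\varepsilon=\bar u(3)/\bar u(6)$ and
\[
\bar D(y,x)=\bar u\Big(\frac{x+y}{2}\Big)-(1-\varepsilon)\bar u(y)-\varepsilon\bar u(x),\qquad 0\le y\le x\le6.
\]

\begin{lemma}
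\label{l:base}
A rational $\eta\in(0,1/4)$ and a constant $c>0$ exist, such that
\begin{enumerate}
\item $0.28\le\varepsilon\le0.29$;
\item $\bar u(x)-\bar u(\eta)\le2.4\,(x-\eta)$ for all $x\ge\eta$;
\item $\bar D(y,x)\ge c\,(y+6-x)$ whenever $x-y\ge1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\eta\to0$, we have $\bar u\to v$ uniformly and $\varepsilon\to v(3)/v(6)=2/7$. This gives (i). The quotient $(\bar u(x)-\bar u(\eta))/(x-\eta)$ equals $1$ on $(\eta,2]$. On $[2,6]$, it converges uniformly to $v(x)/x\le7/3$. This gives (ii).

To prove (iii), note that $7\bar D$ converges uniformly to
\[
\varphi(y,x)=7v\big((x+y)/2\big)-5v(y)-2v(x).
\]
The lines $y\in\{2,4\}$, $x\in\{2,4\}$, and $x+y\in\{4,8\}$ cut the triangle $0\le y\le x\le6$ into cells on which $\varphi$ is affine. All vertices of the cells have even integer coordinates. On the diagonal, $\varphi=0$. At the other vertices, its values are as follows:
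\[
\begin{array}{c|cccccc}
(y,x)&(0,2)&(0,4)&(0,6)&(2,4)&(2,6)&(4,6)\\ \hline
\varphi&3&2&0&6&4&12
\end{array}
\]
The only cell containing $(0,6)$ is $[0,2]\times[4,6]$. Hence $\varphi$ is positive except on the diagonal and at $(0,6)$. Write $z=6-x$. For small $\eta$, the function $\bar D$ has a positive lower bound on the compact set where $x-y\ge1/2$ and $\max(y,z)\ge1$. This proves (iii) on that set.

It remains to consider $y,z\le1$. Put $y_*=\min(y,\eta)$ and $z_*=\min(z,2\eta)$. Then $\bar u(y)=y+\frac32y_*$ and $\bar u(6)-\bar u(x)=4(z+z_*)$. Moreover,
\[
\bar u\Big(\frac{x+y}{2}\Big)-\bar u(3)=y-z+\max\big(-\eta,\min(y-z,\eta)\big)\ge y-z+y_*-z_*,
\]
as one sees by treating $z\ge2\eta$ and $z<2\eta$ separately. Using $\bar u(3)=\varepsilon\bar u(6)$ and (i), we conclude that
\[
\bar D(y,x)\ge\varepsilon y+\tfrac12(3\varepsilon-1)y_*+(4\varepsilon-1)(z+z_*)\ge0.2\,y+0.12\,z. \qedhere
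\]
\end{proof}

We fix these $\eta$ and $c$ for the rest of the paper.

\subsection{Outcomes of Small Probability}

\begin{definition}
A \emph{$\delta$-configuration} consists of an integer $N\ge1$, a piecewise linear function $u$ on $I$ with $u(0)=0$, and two strictly positive probability vectors $(p_0,\dots,p_{N+1})$ and $(\pi_0,\dots,\pi_{N+1})$, such that $u-\bar u$ is $\delta$-Lipschitz and
\[
p_{N+1}=\tfrac12,\qquad |\pi_{N+1}-\varepsilon|\le\delta,\qquad \sum_{j=1}^Np_j\le\delta,\qquad\sum_{j=1}^N\pi_j\le\delta.
\]
\end{definition}

The $p_j$ will serve as probabilities, and the $\pi_j$ as decision weights. For arguments in $I$, we define
\begin{align*}
D(x_0,\dots,x_{N+1})&=u\Big(\sum_{j=0}^{N+1}p_jx_j\Big)-\sum_{j=0}^{N+1}\pi_ju(x_j),\\
D_0(x_1,\dots,x_N)&=D(0,x_1,\dots,x_N,6).
\end{align*}

\begin{lemma}
\label{l:ends}
There is a rational $\delta>0$, independent of $N$ and not exceeding $\min(0.01,\eta/24)$, with the following property. In every $\delta$-configuration, if $x_0\le\dots\le x_{N+1}$ and $D(x_0,\dots,x_{N+1})<0$, then $D_0(x_1,\dots,x_N)<0$.
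\end{lemma}
\begin{proof}
Write $y=x_0$, $x=x_{N+1}$, and $m=(x+y)/2$.

\emph{Case 1:} $x-y\le1/2$. On any interval of length $1/2$, each slope of $\bar u$ is at most twice any slope to its left. For $u$, the same is true with the factor $2.1$. Hence $u(m)-u(y)\ge(u(x)-u(y))/3.1$. Since $\sum_jp_jx_j\ge m$ and $1-\pi_0\le0.31$, we obtain
\[
D\ge u(m)-u(y)-(1-\pi_0)\big(u(x)-u(y)\big)\ge0.
\]
Thus this case does not occur.

\emph{Case 2:} $x-y>1/2$. Put $d=y+6-x$ and $t=\sum_{j=1}^Np_jx_j\in[0,6\delta]$. We have
\[
D-D_0=u\big(m+t-(\tfrac12-p_0)y\big)-u(3+t)-\pi_0u(y)+\pi_{N+1}\big(u(6)-u(x)\big).
\]
In this expression, replace $u$, $p_0$, $\pi_0$, $\pi_{N+1}$ by $\bar u$, $1/2$, $1-\varepsilon$, $\varepsilon$, respectively. Each of its three increments of $u$ is taken over an interval of length at most $d$, so the error is $O(\delta d)$ with an absolute constant. The resulting expression equals
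\[
\bar D(y,x)+\big[\bar u(m+t)-\bar u(m)\big]-\big[\bar u(3+t)-\bar u(3)\big].
\]
If $|m-3|\le\eta/4$, the brackets cancel, because $t\le\eta/4$. Otherwise $d>\eta/2$, and the brackets differ by at most $48\delta\le96\,\delta d/\eta$. By Lemma \ref{l:base}(iii), $D-D_0\ge(c-C\delta)d$, where $C$ depends only on $\eta$. It suffices to take $\delta\le c/C$.
\end{proof}

We fix this $\delta$ and speak simply of configurations.

\subsection{Weighting Functions}

We now convert a configuration into a pair $(u,w)$. Choose three continuous functions:
\begin{itemize}
\item a nondecreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$;
\item a concave function $\chi_0$ on $[0,\infty)$, with $\chi_0(0)=0$ and $\chi_0=1$ on $[1,\infty)$;
\item either $w_2(p)=9p/(1+8p)$, or the larger function $w_2(p)=\min(9p,(8+p)/9)$.
\end{itemize}
Let $P_j=p_0+\dots+p_{j-1}$ and $0<\theta<\frac12\min_jp_j$. We define
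\begin{equation}
\label{weight}
w_1(p)=\pi_0\chi_0\Big(\frac p\theta\Big)+\sum_{j=1}^{N+1}\pi_j\,\chi\Big(\frac{p-P_j+\theta}{\theta}\Big),\qquad w=(1-\theta)w_1+\theta w_2.
\end{equation}
The weighting function $w$ is strictly increasing and does not depend on $u$. It can be made piecewise linear, or infinitely differentiable with a positive derivative.

\begin{lemma}
\label{l:transfer}
For every configuration, the pair $(u,w)$ has the following properties.
\begin{enumerate}
\item If $R(\varPhi)<0$, then $\varPhi$ has values $x_1\le\dots\le x_N$ with $D_0(x_1,\dots,x_N)<0$.
\item If $D_0(x_1,\dots,x_N)<-200\,\theta$ for some $x_1\le\dots\le x_N$, then $(u,w)$ is not weakly risk-averse.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $R=(1-\theta)R_1+\theta R_2$, where $R_i$ corresponds to $(u,w_i)$. The slopes of $u$ lie in $[0.99,8.01]$, so their ratios are less than $9$. Hence $W_u(p)\le9p/(1+8p)\le w_2(p)$. As $w_2$ is concave, $R_2\ge0$ by Lemma \ref{l:vertex}(ii).

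To prove (i), put $x_0=\varPhi(\theta)$, $x_j=\varPhi(P_j)$ for $j=1,\dots,N+1$, and $\varPsi=\max(\varPhi,x_0)$. The function $\varPsi-\varPhi$ is nonincreasing and vanishes on $[\theta,1]$, while $w_1(p)\ge\pi_0p/\theta\ge9p$ on $[0,\theta]$. Therefore,
\[
\int_0^1(\varPsi-\varPhi)\,dw_1\ge9\int_0^1(\varPsi-\varPhi)\,dp.
\]
Together with the bounds on the slopes of $u$, this yields $R_1(\varPsi)\le R_1(\varPhi)<0$.

The measure $dw_1$ has mass $\pi_0$ on $(0,\theta]$, where $\varPsi=x_0$. For $j\ge1$, it has mass $\pi_j$ on $(P_j-\theta,P_j]$, where $\varPsi\le x_j$. On the other hand, $\varPsi\ge x_j$ on $(P_j,P_{j+1}]$ for all $j$. Consequently, $D(x_0,\dots,x_{N+1})\le R_1(\varPsi)<0$, and Lemma \ref{l:ends} applies.

To prove (ii), put $x_0=0$ and $x_{N+1}=6$. Let $\varPhi$ be the simple prospect that jumps from $x_{j-1}$ to $x_j$ at $P_j-\theta$, for $j=1,\dots,N+1$. Its utility under $w_1$ is $\sum_j\pi_ju(x_j)$, and its mean is $\sum_jp_jx_j+6\theta$. Thus $R_1(\varPhi)\le D_0+50\,\theta$. Since $R_2\le u(6)\le50$, we get $R(\varPhi)\le(1-\theta)D_0+100\,\theta<0$.
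\end{proof}

To smooth the utility function, we take a probability density $\rho$ on $\R$ supported in $I$, and set
\begin{equation}
\label{smooth}
u^{\omega}(x)=\int_Iu\big((1-\omega)x+\omega s\big)\rho(s)\,ds,\qquad0<\omega<1.
\end{equation}
For a configuration, $u^\omega$ is at least as smooth as $\rho$, has a positive derivative, and converges uniformly to $u$ as $\omega\to0$. The maps $x\mapsto(1-\omega)x+\omega s$ are affine and increasing, and they send $I$ into $I$. Hence the passage from $u$ to $u^\omega$ preserves $k$-aversion for every $k$. For small $\omega$, it also preserves any given inequality $R(\varPhi)<0$.

\subsection{Supporting Lines and Subset Sums}

Let $n_1,\dots,n_N$ and $T\le\sum_jn_j$ be positive integers. We set
\[
h=\frac\eta N,\qquad a_j=jh,\qquad\kappa=\frac{\delta}{2N},\qquad\alpha=\frac{\delta}{2\sum_jn_j},\qquad\gamma=\alpha h.
\]
For $J\subseteq\{1,\dots,N\}$, let $x^J$ be the nondecreasing vector with $x^J_j=a_j$ for $j\in J$, and $x^J_j=a_{j-1}$ for $j\notin J$. We call $J$ a \emph{solution} if $\sum_{j\in J}n_j=T$. We put $\iota(J)=0$ for solutions, and $\iota(J)=1$ otherwise.

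\begin{lemma}
\label{l:cube}
For every $\lambda\in[0,\kappa\gamma]$, there is a configuration in which $u-\bar u$ is $(\delta/2)$-Lipschitz and the following holds. For every $x\in I^N$, a set $J$ exists such that
\begin{equation}
\label{cube}
D_0(x)\ge\frac{\kappa\alpha}{2}\,\|x-x^J\|_1+\kappa\gamma\,\iota(J)-\lambda.
\end{equation}
Moreover, $D_0(x^J)=-\lambda$ for every solution $J$.
\end{lemma}
\begin{proof}
For $j=1,\dots,N$, define
\[
s_j=\tfrac52+\kappa(N+1-2j),\qquad p_j=\alpha n_j,\qquad\pi_j=4p_j/s_j.
\]
Then $2.49\le s_j\le2.51$, and thus $\frac32p_j\le\pi_j\le2p_j$. Let $\hat u$ be the concave function on $[0,\eta]$ with $\hat u(0)=0$ and slope $s_j$ on $[a_{j-1},a_j]$. The average of the $s_j$ is $5/2$, so $\hat u(\eta)=\bar u(\eta)$. Put $t^*=\sum_{j=1}^Np_ja_{j-1}+\gamma T$, which lies in $[\gamma,\delta\eta/2]$, and set
\[
u(x)=
\begin{cases}
\hat u(x)-\kappa\dist\big(x,\{a_0,\dots,a_N\}\big)&\text{if }0\le x\le\eta,\\
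\bar u(x)-\kappa\max\big(0,\gamma-|x-3-t^*|\big)&\text{if }\eta\le x\le6.
\end{cases}
\]
The Lipschitz constant of $u-\bar u$ is at most $\kappa N=\delta/2$. Let $e_j=\hat u(a_j)-s_ja_j\in[0,1]$, and define $\pi_{N+1}$ by
\[
\pi_{N+1}\,\bar u(6)=\bar u(3)-\kappa\gamma-\sum_{j=1}^N\pi_je_j+\lambda.
\]
Finally, set $p_{N+1}=1/2$, and choose $p_0$ and $\pi_0$ so that both vectors sum to $1$. We have $\sum_{j=1}^Np_j=\delta/2$, $\sum_{j=1}^N\pi_j\le\delta$, and $|\pi_{N+1}-\varepsilon|\le(\kappa\gamma+\delta)/14\le\delta$. Thus we have obtained a configuration.

The line $e_j+s_jx$ supports $u$ from above at the two points $a_{j-1}$ and $a_j$. More precisely,
\begin{equation}
\label{support}
e_j+s_jx-u(x)\ge\kappa\dist\big(x,\{a_{j-1},a_j\}\big),\qquad x\in I.
\end{equation}
On $[a_{j-1},a_j]$, this is an equality. On the rest of $[0,\eta]$, it follows from $u\le\hat u$ and $s_i-s_{i+1}=2\kappa$. It extends to $x\ge\eta$ by Lemma \ref{l:base}(ii), because $u\le\bar u$ there and $s_j-2.4\ge\kappa$.

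Let $x\in I^N$ and $t=\sum_{j=1}^Np_jx_j$. As $0\le t\le3\delta\le\eta/2$, we have
\[
u(3+t)=\bar u(3)+4t-\kappa\gamma+\kappa\min\big(\gamma,|t-t^*|\big).
\]
Using $4t=\sum_{j=1}^N\pi_js_jx_j$ and the definition of $\pi_{N+1}$, we arrive at the identity
\begin{equation}
\label{identity}
D_0(x)=\sum_{j=1}^N\pi_j\big[e_j+s_jx_j-u(x_j)\big]+\kappa\min\big(\gamma,|t-t^*|\big)-\lambda.
\end{equation}
At $x=x^J$, the sum vanishes and $t-t^*=\gamma(\sum_{j\in J}n_j-T)$. The minimum then equals $\gamma\,\iota(J)$, which proves the last assertion.

For a general $x$, choose $J$ so that each $x^J_j$ is a point of $\{a_{j-1},a_j\}$ nearest to $x_j$, and put $S=\sum_{j=1}^Np_j|x_j-x_j^J|$. By \eqref{support}, the sum in \eqref{identity} is at least $\frac32\kappa S$. The minimum is at least $\gamma\,\iota(J)-S$. Since $p_j\ge\alpha$, inequality \eqref{cube} follows.
\end{proof}

\section{Limits of Characterization}
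\label{s:limits}

\subsection{The Number of Outcomes}

The example in \cite{CM} shows that two outcomes are not enough to test weak risk aversion. In fact, no fixed number is enough, even for smooth preferences.

\begin{theorem}
\label{t:outcomes}
For every $k$, infinitely differentiable functions $u$ and $w$ with positive derivatives exist, such that $(u,w)$ is $k$-averse but not weakly risk-averse.
\end{theorem}
\begin{proof}
Apply Lemma \ref{l:cube} with $N=k+1$, $n_1=\dots=n_N=1$, $T=N$, and $\lambda=\kappa\gamma/4$. The only solution is $J=\{1,\dots,N\}$. By \eqref{cube}, the inequality $D_0(x)<0$ implies $|x_j-a_j|<h/2$ for all $j$. The coordinates of such an $x$ are therefore distinct.

Take a smooth $w$ in \eqref{weight}, with $\theta<\lambda/200$. By Lemma \ref{l:transfer}, the pair $(u,w)$ is not weakly risk-averse, and every prospect with $R<0$ has at least $k+1$ values. It remains to apply \eqref{smooth} with a smooth $\rho$ and a small $\omega$.
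\end{proof}

\subsection{Elementary Conditions}

A characterization need not consist of tests on prospects, so we now consider a much wider class of conditions. Let $\Mf$ be an o-minimal expansion of the ordered field $\R$. This means that every subset of $\R$ definable in $\Mf$ is a finite union of points and intervals. Examples are the real field itself and the real field with the exponential function \cite{Wilkie}.

\begin{definition}
An \emph{elementary condition} is a first-order sentence in the language of $\Mf$ with two additional function symbols, $u$ and $w$. Both functions are taken to be zero outside their domains.
\end{definition}

Such a condition may use any finite number of real variables, with any alternation of quantifiers. It may refer to values, compositions, inverses, limits, and derivatives of $u$ and $w$, and to suprema and infima of expressions formed from them. Concavity, inequality \eqref{binary}, and the index inequality of \cite{CCM05} are elementary. So is the sufficient condition of \cite{CM}, because the concave envelope of $W_u$ is a supremum over pairs of points. The condition of Theorem \ref{t:potential} goes beyond this class only by its quantifier over $V$.

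\begin{theorem}
\label{t:logic}
No elementary condition is equivalent to weak risk aversion. This remains true if we consider only strictly increasing piecewise linear pairs, or, for any fixed integer $r\ge1$, only pairs of class $C^r$ with positive derivatives.
\end{theorem}
\begin{proof}
We first encode the majority function. Let $N$ be odd, and apply Lemma \ref{l:cube} with $n_1=\dots=n_N=1$, $T=N$, and $\lambda=0$. Put $a=(a_1,\dots,a_N)$. Then $D_0(a)=0$. By \eqref{cube} and the boundedness of $I$, there is $c_N>0$ such that
\[
D_0(x)\ge c_N\|x-a\|_1,\qquad x\in I^N.
\]
For $\sigma\in\{-1,1\}^N$ and $\tau>0$, define
\[
\psi_\sigma(x)=\sum_{j=1}^N\frac{\sigma_j}{\pi_j}\max\Big(0,\frac h2-|x-a_j|\Big),\qquad u_\sigma=u+\tau\psi_\sigma.
\]
For small $\tau$, replacing $u$ by any $u_\sigma$ gives another configuration. Since $\psi_\sigma$ vanishes at $0$ and on $[1,6]$, the function $D_0$ changes to
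\[
D_0^\sigma(x)=D_0(x)-\tau\sum_{j=1}^N\pi_j\psi_\sigma(x_j).
\]
Choose $\tau$ so small that the last term is $c_N$-Lipschitz for every $\sigma$. Then
\[
\min_{x\in I^N}D_0^\sigma(x)=D_0^\sigma(a)=-\frac{\tau h}{2}\sum_{j=1}^N\sigma_j.
\]
Define $w$ by \eqref{weight} with $\theta<\tau h/400$; it does not depend on $\sigma$. Lemma \ref{l:transfer} yields
\begin{equation}
\label{majority}
(u_\sigma,w)\text{ is weakly risk-averse}\iff\sum_{j=1}^N\sigma_j<0.
\end{equation}

Next, we describe these pairs by finite relations. All $u_\sigma$ are affine between consecutive points of a common set $X$ of $O(N)$ points. For each $x\in X$, the value $u_\sigma(x)$ depends on at most one coordinate of $\sigma$. Consider the relations
\[
K_\sigma=\{(x,u_\sigma(x)):x\in X\},\qquad L=\{(P_j,\pi_0+\dots+\pi_j):0\le j\le N+1\},\qquad\{\theta\}.
\]
In the piecewise linear case, take $\chi$, $\chi_0$, and $w_2$ piecewise linear. The graphs of $u_\sigma$ and $w$ are then defined from these relations by first-order formulas that do not depend on $N$ or $\sigma$. Indeed, to evaluate either function, we only need to locate two consecutive points of $K_\sigma$ or of $L$.

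In the $C^r$ case, take $w_2(p)=9p/(1+8p)$, and let $\chi$, $\chi_0$, and $\rho$ be fixed piecewise polynomial functions of class $C^r$. Replace $u_\sigma$ by $u_\sigma^\omega$, and add the relation $\{\omega\}$. We choose $\omega$ so small that \eqref{majority} still holds for all $\sigma$, and that $6\omega$ is less than the smallest gap in $X$. The integral \eqref{smooth} then meets at most one point of $X$. It is therefore a fixed semialgebraic function of $x$, $\omega$, and at most three consecutive points of $K_\sigma$. Again, the defining formulas do not depend on $N$ or $\sigma$.

Suppose an elementary condition characterizes weak risk aversion in the class considered. Substituting the defining formulas, we obtain one sentence about the finite relations which, for every odd $N$, is true exactly when $\sum_j\sigma_j<0$. By Theorem \ref{t:collapse} in the Appendix, we may assume that its quantifiers range only over the numbers occurring in the relations.

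For fixed $N$, all these numbers lie in a set $Z$ of size $O(N)$, independent of $\sigma$. Expand each quantifier into a conjunction or a disjunction over $Z$, guarded by the statement that the number occurs in a relation. For arguments in $Z$, every atomic formula is constant or depends on one $\sigma_j$. Each guard is a disjunction of $O(N)$ such formulas. We obtain Boolean circuits of bounded depth and polynomial size for the majority function, contrary to Theorem \ref{t:ac0}.
\end{proof}

\begin{remark}
Impossibility results for first-order axioms in measurement theory go back to \cite{ScottSuppes}. The combination of a collapse theorem with circuit lower bounds is a known method of finite model theory; see \cite{Libkin}. What makes it applicable here is the family \eqref{majority}.
\end{remark}

\subsection{Computational Complexity}

Theorem \ref{t:logic} does not address conditions that involve integrals, or sums of unbounded length. The next result applies to conditions of any form. A piecewise linear function is specified by the list of its breakpoints and values, which are rational numbers written in binary.

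\begin{theorem}
\label{t:conp}
Deciding whether a pair of strictly increasing piecewise linear functions is weakly risk-averse is coNP-complete.
\end{theorem}
\begin{proof}
Deciding whether $n_1,\dots,n_N,T$ admit a solution $J$ is NP-complete \cite{Karp}. Apply Lemma \ref{l:cube} with $\lambda=\kappa\gamma$, and take a piecewise linear $w$ in \eqref{weight} with $\theta=\kappa\gamma/400$. Since $\eta$ and $\delta$ are fixed rationals, the pair $(u,w)$ is computed in polynomial time. If there is no solution, then $D_0\ge0$ by \eqref{cube}. If $J$ is a solution, then $D_0(x^J)=-400\,\theta$. By Lemma \ref{l:transfer}, the pair is weakly risk-averse if and only if there is no solution.

It remains to prove membership in coNP. Suppose $R(\varPhi)<0$ for a simple $\varPhi$, and apply the two parts of Lemma \ref{l:vertex} in turn. We obtain a violation in which every $x_j$ is a breakpoint of $u$ or equals one number $\xi$, and every $P_j$ is a breakpoint of $w$ or equals one number $\zeta$. After we remove empty intervals and merge equal outcomes, this pattern has polynomial size.

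The certificate consists of the pattern and of the linear pieces containing $\xi$, $\zeta$, and $E(\varPhi)$. Given the certificate, $\xi$ and $\zeta$ range over known intervals. By \eqref{simple}, $E(\varPhi)$ and $R(\varPhi)$ are known polynomials of degree at most two in $(\xi,\zeta)$. We have to check the solvability of a bounded number of polynomial inequalities of bounded degree in two variables. By quantifier elimination, this amounts to testing the signs of finitely many fixed polynomials in the coefficients, which takes polynomial time.
\end{proof}

\begin{remark}
Unless $\mathrm{P}=\mathrm{NP}$, no characterization of weak risk aversion can be checked in polynomial time. Unless $\mathrm{NP}=\mathrm{coNP}$, the function $V$ in Theorem \ref{t:potential} cannot be replaced by any short, efficiently verifiable certificate. Complexity was used in a similar way in \cite{GNR}, to exclude extensions of Border's theorem on auctions.
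\end{remark}

\begin{remark}
The piecewise linear examples do not depend on the boundedness of $I$. Suppose $(u,w)$ is $k$-averse with $k\ge2$, so that $w(p)\ge W_u(p)\ge p$. Continue $u$ to the left of $I$ with its largest slope, and to the right with its smallest slope. Truncating a bounded prospect to $I$ then increases neither $R$ nor the number of values. Hence the extended pair is $k$-averse on $\R$, while any violation on $I$ remains a violation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ajtai}
M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Ann. Pure Appl. Logic}, 24:1--48, 1983.

\bibitem{BL}
M.~Benedikt and L.~Libkin. Relational queries over interpreted structures. \emph{J. ACM}, 47:644--680, 2000.

\bibitem{CC}
A.~Chateauneuf and M.~Cohen. Risk seeking with diminishing marginal utility in a non-expected utility model. \emph{J. Risk Uncertainty}, 9:77--91, 1994.

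\bibitem{CCM04}
A.~Chateauneuf, M.~Cohen, and I.~Meilijson. Four notions of mean-preserving increase in risk, risk attitudes and applications to the rank-dependent expected utility model. \emph{J. Math. Econom.}, 40:547--571, 2004.

\bibitem{CCM05}
A.~Chateauneuf, M.~Cohen, and I.~Meilijson. More pessimism than greediness: a characterization of monotone risk aversion in the rank-dependent expected utility model. \emph{Econom. Theory}, 25:649--667, 2005.

\bibitem{CKS}
S.~H. Chew, E.~Karni, and Z.~Safra. Risk aversion in the theory of expected utility with rank dependent probabilities. \emph{J. Econom. Theory}, 42:370--381, 1987.

\bibitem{CM}
M.~Cohen and I.~Meilijson. Preference for safety under the Choquet model: in search of a characterization. \emph{Econom. Theory}, 55:619--642, 2014.

\bibitem{DR}
D.~Dentcheva and A.~Ruszczy\'nski. Common mathematical foundations of expected utility and dual utility theories. \emph{SIAM J. Optim.}, 23:381--405, 2013.

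\bibitem{DS}
L.~E. Dubins and L.~J. Savage. \emph{How to Gamble If You Must}. McGraw-Hill, New York, 1965.

\bibitem{FSS}
M.~Furst, J.~B. Saxe, and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Math. Systems Theory}, 17:13--27, 1984.

\bibitem{GNR}
P.~Gopalan, N.~Nisan, and T.~Roughgarden. Public projects, Boolean functions, and the borders of Border's theorem. In \emph{Proc. 16th ACM Conference on Economics and Computation}, 2015.

\bibitem{Karp}
R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, New York, 1972.

\bibitem{Klee}
V.~L. Klee. Convex sets in linear spaces. \emph{Duke Math. J.}, 18:443--466, 1951.

\bibitem{Libkin}
L.~Libkin. \emph{Elements of Finite Model Theory}. Springer, Berlin, 2004.

\bibitem{Quiggin}
J.~Quiggin. A theory of anticipated utility. \emph{J. Econom. Behav. Organ.}, 3:323--343, 1982.

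\bibitem{Rochet}
J.-C. Rochet. A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{J. Math. Econom.}, 16:191--200, 1987.

\bibitem{Rockafellar}
R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, Princeton, 1970.

\bibitem{ScottSuppes}
D.~Scott and P.~Suppes. Foundational aspects of theories of measurement. \emph{J. Symbolic Logic}, 23:113--128, 1958.

\bibitem{Wilkie}
A.~J. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. \emph{J. Amer. Math. Soc.}, 9:1051--1094, 1996.

\bibitem{Yaari}
M.~E. Yaari. The dual theory of choice under risk. \emph{Econometrica}, 55:95--115, 1987.

\end{thebibliography}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}

We state the two published results used in the proof of Theorem \ref{t:logic}. The \emph{active domain} of a family of finite relations on $\R$ is the set of all numbers that occur in their tuples. We assume that the language of $\Mf$ has a symbol for every definable relation. This ensures quantifier elimination and does not affect o-minimality.

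The first result is the natural-active collapse theorem of \cite{BL}; see also \cite[Ch.~13]{Libkin}.

\begin{theorem}
\label{t:collapse}
Suppose $\Mf$ is an o-minimal expansion of the real field that admits quantifier elimination. Let $\phi$ be a first-order sentence in the language of $\Mf$ with finitely many additional relation symbols. Then there is a sentence in the same language, with all quantifiers restricted to the active domain, which is equivalent to $\phi$ whenever the additional symbols denote finite nonempty relations.
\end{theorem}

The second result follows from the lower bound for parity in \cite{Ajtai,FSS} and the reduction of parity to majority in \cite{FSS}. It requires no uniformity of the circuits. The restriction to odd $N$ is immaterial, because one input can be fixed.

\begin{theorem}
\label{t:ac0}
The majority function of $N$ Boolean variables cannot be computed by circuits of bounded depth and of size polynomial in $N$, built from negations and from conjunctions and disjunctions of unbounded fan-in.
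\end{theorem}

\end{document}
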